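\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{{\hfill$\Box$\medskip}}

\title{An elementary proof of the polylogarithmic coloring bound\\ for string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em string graph} records which pairs in a collection of plane curves intersect. Fox and Pach proved that $K_t$-free string graphs on $n$ vertices can be colored with $(\log n)^{O(\log t)}$ colors. They relied on a separator theorem obtained from multicommodity flows and on a structure theorem for dense string graphs. We give a short proof from first principles. The flows are replaced by a parity argument, which yields a separator of size $10\sqrt m$ in every string graph with $m$ edges. The structure theorem is obtained by stopping each curve where it first meets a randomly chosen one.
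\end{abstract}

\section{Introduction}

Given finitely many curves (``strings'') in the plane, form a graph whose vertices are the curves and whose edges are the intersecting pairs. The graphs that arise in this way are the {\em string graphs}. A {\em separator} of an $n$-vertex graph is a set of vertices whose deletion leaves only components with at most $2n/3$ vertices.

The subject of this note is the following theorem of Fox and Pach.\footnote{Logarithms are binary. The terms $K_t$-free and $K_{s,s}$-free refer to subgraphs that need not be induced.}

\begin{theorem}\label{main} {\rm \cite{FP14}}
For some absolute constant $C$ and all $t\ge 2$ and $n>2$, the vertices of any $K_t$-free string graph of order $n$ can be properly colored with at most $(\log n)^{C\log t}$ colors.
\end{theorem}

The argument in \cite{FP14} is a brief induction, and its difficulty lies in two results that it quotes. The first is Matou\v sek's theorem \cite{M14} that a string graph with $m$ edges has a separator of size $O(\sqrt m\log m)$. It depends on crossing numbers, duality for multicommodity flows, and metric embeddings. The bound $O(\sqrt m)$, conjectured in \cite{FP10}, was claimed by Lee \cite{L17}. After a gap was found in his proof, it was established by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW}, for much larger classes of graphs, again by flows and embeddings. The second result says that dense string graphs contain large complete bipartite graphs. It combines the main theorem of \cite{FP12}, which finds a dense incomparability graph inside any dense string graph, with extremal results on partial orders \cite{F06,FPT10}.

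Fox, Pach, and Suk \cite{FPS} sharpened the exponent in Theorem~\ref{main}, using the same two kinds of input. Nguyen, Scott, and Seymour \cite{NSS} found a direct argument that applies more generally, but it gives an exponent linear in $t$.

We keep the division into a sparse and a dense case from \cite{FP14}, and settle each case by a short elementary argument. No earlier result on string graphs or partial orders is assumed.

\begin{lemma}\label{sep}
A string graph with $n\ge2$ vertices and $m$ edges has a separator with at most $10\sqrt m$ vertices.
\end{lemma}

\begin{lemma}\label{dense}
A $K_{s,s}$-free string graph with $n\ge 2$ vertices has at most $4\left(\frac{s\log n}{n}\right)^{1/128}n^2$ edges.
\end{lemma}

There are two main simplifications. One is Lemma~\ref{twopaths}, which allows the classical argument of Lipton and Tarjan \cite{LT} to be run directly on a string graph. The other is Lemma~\ref{ground}, which reduces the main theorem of \cite{FP12} to repeated use of the Cauchy--Schwarz inequality.

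Fox and Pach \cite{FP14} also showed that $K_{t,t}$-free string graphs have at most $t(\log t)^{O(1)}n$ edges, and observed that separators of size $O(\sqrt m)$ would give the following sharp form. It now has an elementary proof as well.

\begin{theorem}\label{edges} {\rm \cite{FP14,DRSW}}
For $t\ge2$, a $K_{t,t}$-free string graph of order $n$ has $O(nt\log t)$ edges.
\end{theorem}

Section 2 derives Theorem~\ref{main} from the two lemmas, which are proved in Sections 3 and 4. Section 5 treats Theorem~\ref{edges}.

As usual, we take the strings to be simple polygonal arcs in {\em general position}: two strings share finitely many points, three share none, and no endpoint of a string lies on another string. To arrange this, thicken the curves slightly to connected open sets, mark a separate point in each nonempty pairwise intersection, and draw in each set a generic arc through the points marked for it.

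\section{Proof of Theorem \ref{main}}

By Lemmas~\ref{sep} and~\ref{dense}, a $K_{s,s}$-free string graph with $h\ge2$ vertices has a separator of size at most
\begin{equation}\label{both}
20\left(\frac{s\log h}{h}\right)^{1/256}h .
\end{equation}

Let $G$ be a $K_t$-free string graph on $n>2$ vertices. Put $L=\log n$ and $\beta=(80L)^{-256}/(2L)$. Call a connected induced subgraph with $h$ vertices {\em good} if $h=1$ or if it contains $K_{s,s}$ with $s=\lceil\beta h\rceil$, and {\em bad} otherwise. A bad subgraph has an edge, so $s\ge2$ and hence $s\le2\beta h$. By (\ref{both}), it has a separator of size at most $h/(4L)$.

Let $U$ be a set of vertices such that $G[U]$ has clique number $\omega\ge2$. Delete such a separator from every bad component of $G[U]$, and repeat until all components are good. A bad component present after $i$ rounds has at least $2$ and at most $(2/3)^in$ vertices, so there are at most $2L$ rounds. Each round deletes at most $|U|/(4L)$ vertices. Thus, at least half of $U$ survives.

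In a good component with more than one vertex, one of the two sides of its $K_{s,s}$ has clique number at most $\omega/2$. Keep one such side from each of these components, and keep all one-vertex components. We obtain a subset of $U$ of size at least $(\beta/2)|U|$ and clique number at most $\omega/2$.

After at most $\log t$ such halvings, the clique number is $1$. Therefore, every set $U$ of vertices contains an independent set of size at least $\gamma|U|$, where $\gamma=(\beta/2)^{\log t}$. Repeatedly give a new color to such a subset of the uncolored vertices. As $n(1-\gamma)^{L/\gamma}\le ne^{-L}<1$, the number of colors used is at most
$$\lceil L/\gamma\rceil\le 2L\left(4L(80L)^{256}\right)^{\log t}.$$
Since $L\ge\log3>1$ and $\log t\ge1$, this is at most $L^{C\log t}$ for an absolute constant $C$. \done

\section{Proof of Lemma \ref{sep}}

Lipton and Tarjan \cite{LT} separate a planar graph by deleting some distance levels and two paths leading to a root. We do the same, but delete the neighbors of the two paths as well. For a path $Q$, let $N[Q]$ be the set of vertices that lie on $Q$ or have a neighbor on $Q$.

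\begin{lemma}\label{twopaths}
Let $H$ be a connected string graph with a vertex $r$, and for each vertex $v$ fix a path $Q_v$ from $r$ to $v$. For every $X\subseteq V(H)$, there are vertices $u,v$ such that $X\cap(N[Q_u]\cup N[Q_v])$ is a separator of $H[X]$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{sep}} (using Lemma~\ref{twopaths}): We may assume that $m\ge1$. Put $k=\sqrt m$. We delete vertices in three steps, stopping early if no component has more than $2n/3$ vertices. All degrees are taken in the original graph.

First, delete the vertices of degree larger than $k$. There are at most $2m/k=2k$ of them. Let $H$ be the remaining component with more than $2n/3$ vertices, and fix a vertex $r$ of $H$. Define the length of a path as the sum of the degrees of its vertices. Let $Q_v$ be a shortest path in $H$ from $r$ to $v$, let $\ell(v)$ be its length, and put
$$I_v=[\ell(v)-\deg v,\ \ell(v)].$$
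The intervals of the vertices of $Q_v$ tile $[0,\ell(v)]$. If $u$ and $v$ are adjacent, then $\ell(v)-\deg v\le\ell(u)$ and $\ell(u)-\deg u\le\ell(v)$, so $I_u$ meets $I_v$.

Second, delete every $v$ for which $I_v$ meets $\theta+k\mathbb Z$. For a uniformly random $\theta\in[0,k)$, the expected number of such vertices is at most $\sum_v\deg v/k\le2k$, so we can fix $\theta$ for which there are at most $2k$. Let $X$ be the vertex set of the remaining component with more than $2n/3$ vertices. Then $J=\bigcup_{x\in X}I_x$ is an interval avoiding $\theta+k\mathbb Z$, so its length is less than $k$.

Consider any path $Q_v$. If a vertex $w$ of $Q_v$ has a neighbor in $X$, then $I_w$ meets $J$. These intervals $I_w$ have disjoint interiors and length at most $k$ each, so the degrees of these vertices $w$ add up to at most $3k$. Hence $|X\cap N[Q_v]|\le3k$. (If $v\ne r$, every vertex of $N[Q_v]$ has a neighbor on $Q_v$, while $|N[Q_r]|\le k+1$.) By Lemma~\ref{twopaths}, $H[X]$ has a separator of size at most $6k$. Deleting it is the third step, and we have used at most $10k$ vertices in all. \done

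The proof of Lemma~\ref{twopaths} is a coning argument modulo $2$, of the kind used by Gromov \cite{G10}. Its advantage is that the curves leading to the root may cross each other freely.

\medskip
\noindent{\bf Proof of Lemma~\ref{twopaths}:} View the union of the strings of $H$ as a simple plane graph with at least three vertices. Add edges, but no vertices, to obtain a triangulation $T$ of the sphere. We add sets of edges, and sets of faces, modulo $2$. Recall that a set of edges in which all degrees are even is the boundary of exactly two sets of faces, and these are complementary.

Fix a vertex $o$ of $T$ on the string $r$. For each vertex $x$ of $T$, choose a string $v(x)$ through $x$, and a path $P_x$ in $T$ from $o$ to $x$ that runs along the strings of $Q_{v(x)}$. For each edge $e=xy$ of $T$, all degrees in the edge set $C_e=P_x+e+P_y$ are even.

Suppose that the lemma is false. Then, for each $e=xy$, the graph induced by $X\setminus(N[Q_{v(x)}]\cup N[Q_{v(y)}])$ has a component $D_e$ with more than $\frac23|X|$ vertices. The strings of $D_e$ form a connected subgraph of $T$ that avoids $P_x$ and $P_y$, and hence also $e$. So one of the two sets of faces bounded by $C_e$ has no face touching these strings. Call it $S_e$.

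Let $f$ be a face, with edges $a,b,c$. The boundary of $S_a+S_b+S_c$ is $C_a+C_b+C_c=\{a,b,c\}$, so $S_a+S_b+S_c$ is either $\{f\}$ or its complement. By their sizes, $D_a$, $D_b$, and $D_c$ have a string in common. A face touching this string belongs to none of $S_a,S_b,S_c$. It also differs from $f$, because the string avoids $a$, $b$, and $c$. Therefore,
$$S_a+S_b+S_c=\{f\}.$$
Add these equations over all faces $f$. Each edge lies on two faces, so the left-hand sides cancel. The right-hand sides add up to the set of all faces, a contradiction. \done

\section{Proof of Lemma \ref{dense}}

As in \cite{FP12}, we pass through a partial order. The first lemma below is a form of the main theorem of that paper. The second is a form of the bipartite Dilworth theorems of Fox \cite{F06} and of Fox, Pach, and T\'oth \cite{FPT10}. We prove both.

\begin{lemma}\label{order}
The vertices of a string graph with $n$ vertices and $\epsilon n^2$ edges can be partially ordered so that any two incomparable vertices are adjacent, and at least $(\epsilon/2)^{64}n^2-n$ pairs are incomparable.
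\end{lemma}

\begin{lemma}\label{poset}
Suppose that the incomparable pairs of a partial order on $n\ge2$ elements form a $K_{s,s}$-free graph. Then, for every positive integer $k$, there are at most $n^2/k+33kns\log n$ such pairs.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{dense}} (using Lemmas~\ref{order} and~\ref{poset}): Let the graph have $\epsilon n^2>0$ edges. Put $\delta=(\epsilon/2)^{64}$ and $k=\lceil2/\delta\rceil\le3/\delta$. The two lemmas give
$$\delta\le\frac1k+\frac{34ks\log n}{n}\le\frac\delta2+\frac{102s\log n}{\delta n}.$$
Thus $(\epsilon/2)^{128}=\delta^2\le204s(\log n)/n$, which implies the bound. \done

To prove Lemma~\ref{order}, we shorten the strings until they run between opposite sides of a rectangle. This goal, and the plan of dealing with one end at a time, come from \cite{FPT11,FP12}. We treat both ends by the same operation.

A {\em family} is an $n$-tuple $\mathcal A=(A_1,\dots,A_n)$ of oriented simple polygonal arcs, where single points and the empty set are also allowed. For two families, put
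$$d(\mathcal A,\mathcal B)=\Pr[A_i\cap B_j\ne\emptyset]\qquad\mbox{and}\qquad d(\mathcal A)=d(\mathcal A,\mathcal A),$$
where $i,j\in\{1,\dots,n\}$ are independent and uniformly random. For an arc $A$ and a closed set $Z$, let $A[Z]$ be the initial part of $A$ up to and including its first point in $Z$. If $A$ misses $Z$, let $A[Z]=\emptyset$. Write $\mathcal A[Z]=(A_1[Z],\dots,A_n[Z])$.

\begin{lemma}\label{ground}
For every family $\mathcal F$ with $d(\mathcal F)>0$, there is a tree $Z$, formed by nonempty initial parts of one or two members of $\mathcal F$, such that $d(\mathcal F[Z])\ge d(\mathcal F)^8/384$.
\end{lemma}

\noindent{\bf Proof:} Let $\mathcal A$ and $\mathcal B$ be any families. If $A_i$ meets both $B_j$ and $B_k$, then $A_i[B_k]$ meets $B_j$ or $A_i[B_j]$ meets $B_k$. So if $A_i$ meets $q_i$ members of $\mathcal B$, then $A_i[B_k]$ meets $B_j$ for at least $q_i^2/2$ ordered pairs $(j,k)$. By the Cauchy--Schwarz inequality, a uniformly random index $k$ satisfies
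\begin{equation}\label{cut}
\E\, d(\mathcal A[B_k],\mathcal B)\ge\frac1{2n^3}\sum_iq_i^2\ge\frac12\,d(\mathcal A,\mathcal B)^2.
\end{equation}

Choose indices $a,b,c,i,j$ independently and uniformly at random, and put
$$\mathcal U=\mathcal F[F_a],\qquad \mathcal V=\mathcal F[U_b],\qquad \mathcal W=\mathcal U[V_c].$$
With $x=d(\mathcal F)$, three applications of (\ref{cut}) and convexity give
$$\E\,d(\mathcal U,\mathcal F)\ge x^2/2,\qquad \E\,d(\mathcal V,\mathcal U)\ge x^4/8,\qquad \E\,d(\mathcal W,\mathcal V)\ge x^8/128.$$

Suppose that $W_i$ meets $V_j$. The arc $W_i$ is the initial part of $F_i$ that ends at its first point in $V_c$. Hence $W_i=F_i[U_b\cup V_c]$, unless $U_i$ meets $U_b$. Likewise, $V_j=F_j[U_b\cup V_c]$, unless $V_j$ meets $V_c$. As $\mathcal U$ depends only on $a$, and $\mathcal V$ only on $a$ and $b$, the events $U_i\cap U_b\neq\emptyset$ and $V_j\cap V_c\neq\emptyset$ have probabilities $\E\,d(\mathcal U)$ and $\E\,d(\mathcal V)$. Consequently,
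$$x^8/128\le\E\,d(\mathcal W,\mathcal V)\le\E\,d(\mathcal F[F_a])+\E\,d(\mathcal F[U_b])+\E\,d(\mathcal F[U_b\cup V_c]).$$
For some $a,b,c$, one of the sets $Z=F_a$, $Z=U_b$, $Z=U_b\cup V_c$ therefore satisfies $d(\mathcal F[Z])\ge x^8/384$. This set is nonempty. It is a tree, since $V_c$ is either empty or meets $U_b$ precisely in its last point. \done

\noindent{\bf Proof of Lemma~\ref{order}} (using Lemma~\ref{ground}): We may assume that $(\epsilon/2)^{64}>1/n$, as otherwise a linear order will do. Orient the strings arbitrarily, to get a family $\mathcal F$ with $d(\mathcal F)\ge2\epsilon$. Lemma~\ref{ground} gives a tree $Y$ with $d(\mathcal F[Y])\ge\frac23\epsilon^8$.

For the one or two strings that form $Y$, the member $F_i[Y]$ is a single point lying on no other string. Replace these members by $\emptyset$, which decreases $d$ by at most $2/n^2\le\epsilon^8/6$. By general position, each remaining nonempty member has positive length, and ends at a point of $Y$ that lies on no other member. So it has a short final piece, its {\em stub}, that meets no other member. Cut off the stubs and reverse the orientations. The resulting family $\mathcal H$ avoids $Y$, and $d(\mathcal H)\ge\epsilon^8/2$.

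Applying Lemma~\ref{ground} to $\mathcal H$, we get a tree $Z$, disjoint from $Y$, with $d(\mathcal H[Z])\ge2^{-17}\epsilon^{64}$. Whenever $H_i[Z]$ is nonempty, put its stub back, and call the result $A_i$. This is a subarc of $F_i$ that joins $Y$ to $Z$ and otherwise avoids $Y\cup Z$. By general position, no two of these arcs share an endpoint. The number of intersecting pairs among them is at least
$$\tfrac12\left(2^{-17}\epsilon^{64}n^2-n\right)\ge(\epsilon/2)^{64}n^2-n.$$

The tree $Z$ contains the starting point of some $H_b$. Then $A_b$ is just a stub, so it meets no other $A_i$. Cutting the sphere open along $Y$ and $Z$ gives an annulus, and cutting further along $A_b$ gives a rectangle. Its left and right sides come from $Y$ and $Z$, and every other $A_i$ joins these two sides. For these arcs, write $i\prec j$ if $A_i$ is disjoint from $A_j$ and lies below it. By the Jordan curve theorem, this is a partial order whose incomparable pairs are exactly the intersecting pairs (compare \cite{GRU}). Finally, place the remaining vertices of the graph in a chain above all the others. \done

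The sampling step in the next proof is taken from Tomon \cite{T24}. As we can afford to lose a logarithm, we do not need the iterative procedure that surrounds it there.

\medskip
\noindent{\bf Proof of Lemma~\ref{poset}:} Split a linear extension of the order into $k$ consecutive blocks of size at most $\lceil n/k\rceil$. Call $x$ {\em low} if its block has fewer than $s$ elements $z\preceq x$.

We claim that the set $B$ of low elements in any one block has size at most $32s\log n$. Put $q=\lfloor\log n\rfloor+1\le2\log n$. Choose $p$ uniformly from $\{2^{-2},\dots,2^{-q-1}\}$, and form $R\subseteq B$ by including each element independently with probability $p$. For $r\in R$, let $B_r$ consist of those $x\in B$ for which $r$ is the only element of $R$ with $r\succeq x$. The sets $B_r$ are disjoint, and $|B_r|<s$ because $r$ is low. Elements of different sets are incomparable: if $x\in B_r$, $x'\in B_{r'}$, and $x\prec x'$, then $r'\succeq x$, so $r'=r$. It follows that $\sum_r|B_r|<3s$. Otherwise, some of the sets would have total size between $s$ and $2s$, and together with the others they would give a $K_{s,s}$.

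On the other hand, fix $x\in B$, and let $u$ be the number of elements $y\in B$ with $y\succeq x$. One of the $q$ values of $p$ satisfies $1/4\le up<1/2$. For this value, $x$ belongs to some $B_r$ with probability $up(1-p)^{u-1}\ge up(1-up)\ge3/16$. Taking expectations, we get $3|B|/(16q)<3s$, which proves the claim.

Now suppose that $x$ is not low. If $y$ lies in an earlier block and is incomparable with $x$, then it is incomparable with every $z\preceq x$ in the block of $x$. Indeed, $z\prec y$ contradicts the linear extension, and $y\prec z$ implies $y\prec x$. There are at least $s$ such elements $z$, so there are fewer than $s$ such elements $y$.

At most $n^2/k$ pairs lie inside the blocks. Among the other incomparable pairs, at most $k\cdot32s\log n\cdot n$ have a low later element, and at most $ns$ do not. Adding these bounds completes the proof. \done

\section{Proof of Theorem \ref{edges}}

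We use the standard divide and conquer argument, as in \cite{FP14,FPS}. Put $\phi(h)=20(t(\log h)/h)^{1/256}$ and $n_0=Kt\log t$, where the absolute constant $K\ge4$ is so large that $\phi(n_0)\le1/12$. Since $(\log h)/\sqrt h$ decreases for $h\ge8$, we have $\phi(h)\le\frac1{12}(n_0/h)^{1/512}$ for all $h\ge n_0$.

By (\ref{both}), a $K_{t,t}$-free string graph with $h>n_0$ vertices has a separator $S$ of size at most $\phi(h)h$. Group the remaining components into two sets $V_1,V_2$ of at most $2h/3$ vertices each. The subgraphs induced by $S\cup V_1$ and $S\cup V_2$ cover all edges. Each has at most $3h/4$ vertices, and their orders add up to at most $(1+\phi(h))h$. So we can pass to one of them while dividing the average degree by at most $1+\phi(h)$.

Repeat this until at most $n_0$ vertices are left. The values of $\phi$ encountered are dominated by a geometric series, so in total we lose only an absolute constant factor. The last graph has average degree less than $n_0$. Hence the first one has average degree $O(t\log t)$. \done

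\noindent{\bf Final Remark:} We have not tried to optimize the constant $C$ in Theorem~\ref{main}, and a much smaller one is obtained in \cite{FPS}. Its value does not matter for the Ramsey-type consequence drawn in \cite{FP14}. Taking $t=n^{c/\log\log n}$ with $c=c(\varepsilon)>0$ small, we see that every large string graph of order $n$ has a clique of size at least $t$ or an independent set of size at least $n^{1-\varepsilon}$.

\end{document}
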